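\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\M}{\mathrm M}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathsf n}
\newcommand{\cK}{\mathcal K}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\LTCD}{\mathsf{LTCD}}
\newcommand{\TMCP}{\mathsf{TMCP}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}
\title{Instability and stability of infinitesimal Minkowskianity\\ on metric measure spacetimes}
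\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the condition $\LTCD(K,N)$, proposed as the Lorentzian counterpart of $\RCD(K,N)$, is not stable. Every continuous hyperbolic norm on $\R^d$ is a limit of infinitesimally Minkowskian $\TCD(0,d+1)$ spacetimes. It is also a limit of regular, timelike non-branching, infinitesimally Minkowskian $\TCD(0,\infty)$ spacetimes. We then give a stable substitute: a symmetric form of the d'Alembert comparison inequality, stated in terms of the joint distributions of finitely many Lorentz distance functions. It is closed under a weak measured convergence, and it forces the parallelogram law for all causal functions. As a consequence, infinitesimal Minkowskianity does pass to limits of nonsmooth $\TMCP(K,N)$ spacetimes whose distance functions are locally comparable, with no uniformity required along the sequence.
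\end{abstract}

\tableofcontents

\section{Introduction}

Much of the use of a synthetic curvature condition comes from its stability, on which blow-up and compactness arguments depend. In positive signature the picture is as follows.
\begin{itemize}
\item The curvature-dimension condition of Sturm \cite{Sturm} and Lott--Villani \cite{LV} is stable, but admits Finsler geometries.
\item Infinitesimal Hilbertianity \cite{Gigli} excludes them, but is not stable.
\item The conjunction $\RCD(K,N)$ of the two is stable, also for $N=\infty$, by Ambrosio--Gigli--Savar\'e \cite{AGSb} and Gigli--Mondino--Savar\'e \cite{GMS}.
\end{itemize}
The last result rests on the heat flow. A Lagrangian approach to the convergence of Cheeger energies, which also applies under measure contraction properties, is due to Nobili--Renzi--Vitillaro \cite{NRV}.

In Lorentzian signature, the timelike curvature-dimension and measure contraction conditions $\TCD$ and $\TMCP$ were introduced by Cavalletti--Mondino \cite{CM} on the spaces of Kunzinger--S\"amann \cite{KS}, following McCann \cite{McCann} and Mondino--Suhr \cite{MoSu}; see also Braun \cite{Braun}. Their stability is studied in \cite{CM,Braun,Ketterer,MRS}. Beran, Braun, Calisti, Gigli, McCann, Ohanyan, Rott and S\"amann \cite{Oct} assigned to each causal function $f$ a maximal weak subslope $|\d f|$. They call a spacetime \emph{infinitesimally Minkowskian} if
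\begin{equation}\label{eq:par}
2|\d(f+g)|^2+2|\d f|^2=|\d g|^2+|\d(2f+g)|^2\qquad\mm\text{-a.e.}
\end{equation}
for all causal $f,g$, and they write $\LTCD^e_q(K,N)$ for the conjunction of \eqref{eq:par} and $\TCD^e_q(K,N)$. Ryborz \cite{Ryborz} verified \eqref{eq:par} for continuous, causally simple metrics. Its stability under curvature bounds is recorded as an open problem by Braun--Gigli--McCann--Vincini \cite{BGMV}.

Our first result answers this problem in the negative. All spacetimes below are globally hyperbolic and have continuous $\tau:=\ell_+$. The precise setting is in \S\ref{ss:setting}, and hyperbolic norms and the form of $\TCD^e_q$ that we use are recalled in \S\ref{s:examples}.

\begin{theorem}[Instability]\label{T:unstable}
Let $\n$ be a continuous hyperbolic norm on $\R^d$ and let $0<q<1$. Then $(\R^d,\n,\mathcal L^d)$ is the limit of a sequence of infinitesimally Minkowskian geodesic spacetimes, with locally uniform convergence of the functions $\tau$. The sequence can be chosen in either of the following ways.
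\begin{enumerate}
\item[(a)] Its members satisfy $\TCD^e_q(0,d+1)$ and $\TMCP^h_\pm(0,d+1)$.
\item[(b)] Its members satisfy $\TCD^e_q(0,\infty)$, and their maximizers between chronologically related points are unique, do not branch and contain no null segments.
\end{enumerate}
In particular, a limit of $\LTCD^e_q(0,3)$ spacetimes need not be infinitesimally Minkowskian.
\end{theorem}

Part (b) shows that the dimension-free theorem of \cite{AGSb} has no Lorentzian analog even under the customary regularity and non-branching assumptions. The reason is that \eqref{eq:par} constrains the Hamiltonian on the cone of causal covectors, but says nothing about the shape of that cone. The shape can store a Finsler geometry, which appears when the spacetime collapses. The following qualitative condition prevents this.

\begin{definition}[Comparable distance functions]\label{D:comp}
A spacetime has \emph{comparable distance functions} if for all points $x,x',y$ and all $\delta>0$ there is $C$ such that
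\[
(\tau(z,x')-\delta)_+-(\tau(z',x')-\delta)_+\le C\,\big(\tau(z,x)-\tau(z',x)\big)
\]
whenever $y\le z\le z'$ and $\tau(z',x)\ge\delta$.
\end{definition}

In the language of \cite[\S5.6]{Oct}, distance functions are locally two-sided perturbations of one another, away from their light cones. See Remark \ref{R:comp} for examples.

\begin{theorem}[Stability]\label{T:stable}
Let $K\in\R$ and $1<N<\infty$. Let $\M_n$ be infinitesimally Minkowskian $\TMCP^h_+(K,N)$ spacetimes, each with comparable distance functions. If $\M_n$ converges weakly to a spacetime $\M$, then $\M$ is infinitesimally Minkowskian.
\end{theorem}

The constants in Definition \ref{D:comp} may degenerate arbitrarily with $n$, and collapse is allowed. No curvature, regularity or non-branching assumption is made on $\M$. Weak convergence (Definition \ref{D:conv}) asks only for convergence of joint distributions of distance functions.

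Since comparability need not survive the limit, we prove Theorem \ref{T:stable} by finding a property that does. We call it the \emph{symmetric comparison condition} $\SC(K,N)$ (Definition \ref{D:SC}).

\begin{theorem}[A stable substitute]\label{T:main}
Let $K\le0$ and $1<N<\infty$.
\begin{enumerate}
\item[(i)] The class of $\SC(K,N)$ spacetimes is closed under weak convergence.
\item[(ii)] Every $\SC(K,N)$ spacetime is infinitesimally Minkowskian.
\item[(iii)] Every infinitesimally Minkowskian $\TMCP^h_+(K,N)$ spacetime with comparable distance functions satisfies $\SC(K,N)$.
\end{enumerate}
\end{theorem}

Theorem \ref{T:stable} follows at once, after replacing $K$ by $\min\{K,0\}$. By Theorem \ref{T:unstable}(a), comparability cannot be dropped from it. We leave open whether, for finite $N$, it can be replaced by regularity or non-branching.

\subsection*{Strategy and overview}

On a smooth spacetime, the derivative of $\tau(\cdot,x')$ along geodesics to $x$ equals the derivative of $\tau(\cdot,x)$ along geodesics to $x'$. Symmetries of this kind underlie \cite{AGSb,Gigli} and the commutativity condition of Ohta--P\'alfia \cite{OP}. In \S\ref{s:SC} we combine this symmetry with the d'Alembert comparison inequality and push both forward to $\R^k$, where passing to the limit is easy.

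The main work, done in \S\ref{s:mink}, is to recover \eqref{eq:par} for arbitrary causal functions. The inner product of unit timelike vectors is unbounded. In the limit, therefore, the derivatives above are only measures, and approximating a causal function by distance functions may create concentration. We compare a causal function $f$ with the distance to its own sublevel sets, and we use the symmetry only where the two nearly agree. This gives a reverse Cauchy--Schwarz inequality (Proposition \ref{P:key}), which integrates to a Lorentzian inner product at almost every point. The distance to sublevel sets plays the role that the Hopf--Lax formula has in \cite{AGSa}. No heat flow or second-order calculus is used.

In \S\ref{s:ricci} we deduce Theorem \ref{T:main}(iii) from the comparison theorem of \cite{Oct}. In \S\ref{s:examples} we prove Theorem \ref{T:unstable}.

\section{The symmetric comparison condition}\label{s:SC}

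\subsection{Setting}\label{ss:setting}

We use the metric measure spacetimes $(\M,\ell,\mm)$ of \cite[Def.~2.48]{Oct}. Thus $\M$ is Polish, $\mm$ is Radon, and $\ell$ vanishes on the diagonal and obeys the reverse triangle inequality. The relation $\{\ell\ge0\}$ is a closed partial order $\le$, and $\{\ell>0\}$ is denoted by $\ll$. We say \emph{spacetime} if in addition:
\begin{itemize}
\item the emeralds $J^+(A)\cap J^-(B)$ are compact for compact $A,B$;
\item $\tau=\ell_+$ is finite and continuous, and $\mm$ has full support;
\item each $z$ lies in the closure of both $I^+(z)$ and $I^-(z)$.
\end{itemize}
If $U$ is open, $z,z'\in U$ and $\tau(z,\cdot)=\tau(z',\cdot)$ on $U$, the last property gives $z\le z'\le z$. So distance functions separate points.

A function is \emph{causal} if it is measurable and non-decreasing for $\le$. A \emph{test plan} is a probability measure on left-continuous causal curves whose time marginals are bounded by a fixed multiple of $\mm$. A causal curve has at most countably many discontinuities, and its speed $|\dot\gamma_t|=\lim_{h\downarrow0}\tau(\gamma_t,\gamma_{t+h})/h$ exists a.e.\ \cite[Thm.~2.23, Lem.~2.27]{Oct}. We need the following facts.
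\begin{enumerate}
\item[(F1)] For real-valued causal $f$, the function $|\d f|$ is the $\mm$-a.e.\ largest Borel $S\ge0$ with this property: for every test plan, a.e.\ curve satisfies $(f\circ\gamma)'(t)\ge S(\gamma_t)|\dot\gamma_t|$ for a.e.\ $t$ \cite[Lem.~3.13, Thm.~3.14]{Oct}.
\item[(F2)] The map $f\mapsto|\d f|$ is superadditive, positively homogeneous and local. It equals $+\infty$ where $f$ is infinite. If $f_n\to f$ a.e., then $\liminf|\d f_n|\le|\d f|$ a.e.\ \cite[Prop.~3.16, \S3.4]{Oct}.
\item[(F3)] Each causal function agrees with an upper semicontinuous causal function outside countably many achronal sets. On a Borel achronal set all maximal weak subslopes are a.e.\ infinite \cite[Lems.~3.2, 3.19]{Oct}.
\end{enumerate}

\begin{lemma}[Reduction to bounded functions]\label{L:red}
A spacetime is infinitesimally Minkowskian if \eqref{eq:par} holds for all upper semicontinuous causal functions with values in $[0,1]$.
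\end{lemma}

\begin{proof}
Both sides of \eqref{eq:par} are infinite where $f$ or $g$ is infinite. They are also infinite on the closures of the achronal sets in (F3), which are achronal. Elsewhere, locality lets us replace $f$ and $g$ by truncations of their upper semicontinuous versions. It remains to add a constant and rescale.
\end{proof}

\subsection{Definition and closedness}

For $K\le0$ and $1<N<\infty$ define the decreasing function
\[
\kappa(r):=\sqrt{-K(N-1)}\,\coth\Big(r\sqrt{\tfrac{-K}{N-1}}\Big),\qquad r>0,
\]
read as $(N-1)/r$ if $K=0$. Note that $r\kappa(r)\le N$ for small $r$.

Given $y,x_1,\dots,x_k\in\M$ and $s>0$, put $g_i:=-\tau(\cdot,x_i)$. These functions are causal. Let $\mu$ be the push-forward of $\mm|_{\{\tau(y,\cdot)>s\}}$ under $(g_1,\dots,g_k)$. It is concentrated on the box $Q:=\prod_i[-\tau(y,x_i),0]$ and is finite on each half-space $O_i:=\{\xi\in\R^k:\xi_i<0\}$.

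\begin{definition}[Symmetric comparison]\label{D:SC}
A spacetime satisfies $\SC(K,N)$ if for all such data there are non-negative Radon measures $\Gamma_{ij}$ on $O_i$, concentrated on $Q$, with
\begin{gather}
\Gamma_{ii}=\mu\ \text{ on }O_i,\qquad\Gamma_{ij}=\Gamma_{ji}\ge\mu\ \text{ on }O_i\cap O_j,\label{eq:SC1}\\
\sum_j\int\partial_j\varphi\,\d\Gamma_{ij}\le\int\kappa(-\xi_i)\,\varphi\,\d\mu.\label{eq:SC2}
\end{gather}
Here $\varphi$ ranges over the functions in $C^1(\R^k)$ that are non-negative on $Q$ and vanish on $\{\xi_i>-\delta\}$ for some $\delta>0$.
\end{definition}

For a smooth metric, $\Gamma_{ij}$ is the push-forward of $\langle\nabla g_i,\nabla g_j\rangle\,\mm$, and \eqref{eq:SC2} follows from the weak d'Alembert comparison inequality. In general we allow $\Gamma_{ij}$ to have a singular part.

Let $\chi_\delta$ be smooth with $1_{[2\delta,\infty)}\le\chi_\delta\le1_{[\delta,\infty)}$ and $|\chi_\delta'|\le2/\delta$. Testing \eqref{eq:SC2} with $\chi_\delta(-\xi_i)e^{\xi_j}$ gives
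\begin{equation}\label{eq:mass}
\Gamma_{ij}(\{\xi_i\le-2\delta\})\le e^{\tau(y,x_j)}\big(2/\delta+\kappa(\delta)\big)\,\mu(\{\xi_i\le-\delta\}).
\end{equation}

\begin{definition}[Weak convergence]\label{D:conv}
Spacetimes $\M_n$ \emph{converge weakly} to a spacetime $\M$ if there are a dense sequence $(p_l)$ in $\M$ and points $p_l^n\in\M_n$ with the following properties. First, $\tau_n(p_l^n,p_{l'}^n)\to\tau(p_l,p_{l'})$. Second, for all $y,x_1,\dots,x_k$ among the $p_l$ and all $\Phi\in C_c((0,\infty)^2\times\R^{k-1})$,
\[
\int\Phi\big(\tau_n(y^n,\cdot),\tau_n(\cdot,x_1^n),\dots,\tau_n(\cdot,x_k^n)\big)\,\d\mm_n\to\int\Phi\big(\tau(y,\cdot),\tau(\cdot,x_1),\dots,\tau(\cdot,x_k)\big)\,\d\mm.
\]
\end{definition}

\begin{remark}[Other notions of convergence]\label{R:conv}
This is a pointed relative of the convergence of distance distributions studied in \cite{BS}. Suppose that $\M_n$ and $\M$ lie in one locally compact Polish space and that $\mm_n\to\mm$ vaguely. Suppose also that whenever $z_n\to z\in\M$ and $w_n\to w\in\M$, we have $\tau_n(z_n,w_n)\to\tau(z,w)$ and the diamonds $I^+(z_n)\cap I^-(w_n)$ stay in a compact set. Then $\M_n\to\M$ weakly. Indeed, each $p_l$ is a limit of points $p_l^n\in\M_n$ because $\mm$ has full support. The integrands above are then uniformly bounded, vanish outside a fixed compact set, and converge along every sequence $z_n\to z\in\M$. This covers convergence inside a common globally hyperbolic space, as used in \cite{CM}.\hfill$\blacksquare$
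\end{remark}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
Call $(\mu,Q)$ admissible if it has measures $\Gamma_{ij}$ as in Definition \ref{D:SC}. Suppose that $(\mu^n,Q^n)$ are admissible, $Q^n\to Q$, and $\mu^n\to\mu$ vaguely on each $O_i$. By \eqref{eq:mass}, a subsequence of $\Gamma_{ij}^n$ converges vaguely on $O_i$, and \eqref{eq:SC1} passes to the limit. So does \eqref{eq:SC2}, since a test function for $Q$ becomes one for $Q^n$, for large $n$, after adding a small multiple of a suitable $\chi_\delta(-\xi_i)$. Hence $(\mu,Q)$ is admissible.

This applies when $y,x_1,\dots,x_k$ are among the $p_l$ and $\mm(\{\tau(y,\cdot)=s\})=0$, which excludes only countably many $s$. Arbitrary points are limits of points $p_l$. By dominated convergence and compactness of emeralds, the same closure property therefore gives admissibility for arbitrary points and all but countably many $s$. The remaining values of $s$ are reached by approximation from above.
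\end{proof}

\section{From symmetric comparison to the parallelogram law}\label{s:mink}

In this section $\M$ satisfies $\SC(K,N)$, and $f_1,f_2\colon\M\to[0,1]$ are upper semicontinuous and causal. The sets
\[
U=\{\tau(y,\cdot)>s\}\cap I^-(x),\qquad s>0,
\]
are open, causally convex and relatively compact, and countably many of them cover $\M$. We fix a non-empty one and prove \eqref{eq:par} for $f_1,f_2$ on $U$. By Lemma \ref{L:red}, this proves Theorem \ref{T:main}(ii).

\subsection{Measure-valued derivatives}

Let $(x_i)$ be dense in $U$ and let $D:=\tau(y,x)$. Put $u_i:=\min\{\tau(\cdot,x_i),D\}$ and $g_i:=-u_i$; the truncation has no effect on $U$. We call $f_1,f_2,g_1,g_2,\dots$ the \emph{coordinates}. They define a Borel injection of $U$ into the compact cube
\[
Z:=[0,1]^2\times[-D,0]^{\N}.
\]
We identify $U$ with its image and use the same letters for the coordinates of $Z$. From now on $\mu:=\mm|_U$, a finite measure on $Z$, and $O_i:=\{u_i>0\}\subset Z$. The sets $O_i$ cover $U$.

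Let $\cK$ be the cone of series $f=\sum_h\alpha_hh$ over the coordinates $h$, with summable coefficients $\alpha_h\ge0$. Such a series is a continuous function on $Z$. It is also a bounded upper semicontinuous causal function on $\M$, so $|\d f|$ is defined. We call $f$ \emph{full} if all $\alpha_h$ are positive.

A \emph{test function} is a $C^1$ function of finitely many elements of $\cK$. It is a \emph{cylinder function} if these elements are coordinates. It is \emph{supported in $O_i$} if it vanishes on $\{u_i<\delta\}$ for some $\delta>0$.

\begin{lemma}[Derivatives on the cube]\label{L:ext}
For each $i$ and each coordinate $h$ there is a non-negative Radon measure $\Gamma_i(h)$ on $O_i$, whose mass on each $\{u_i\ge\delta\}$ is bounded uniformly in $h$, such that
\begin{equation}\label{eq:sym}
\Gamma_i(g_i)=\mu\ \text{ on }O_i,\qquad\Gamma_i(g_j)=\Gamma_j(g_i)\ge\mu\ \text{ on }O_i\cap O_j.
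\end{equation}
Put $\Gamma_i(\psi):=\sum_h\partial_h\psi\,\Gamma_i(h)$. There is a Radon measure $\nu_i$ on $O_i$ such that all test functions $\psi$ supported in $O_i$ satisfy
\begin{gather}
\int\d\Gamma_i(\psi)\le\int\kappa(u_i)\,\psi\,\d\mu\qquad\text{if }\psi\ge0,\label{eq:div}\\
\Big|\int\d\Gamma_i(\psi)\Big|\le\int|\psi|\,\d\nu_i.\label{eq:nu}
\end{gather}
\end{lemma}

\begin{proof}
Let $f\in\{f_1,f_2\}$. By upper semicontinuity, $f(z)=\inf\{f(x_j):z\ll x_j\}$ on $U$. Hence $\min_{j\le k}\max\{f(x_j),1+kg_j\}\to f$ on $U$. Mollifying, we obtain smooth maps
\[
P_k\colon[-D,0]^k\to Z,\qquad P_k(\xi)=\big(P_k^1(\xi),P_k^2(\xi),\xi,0,0,\dots\big),
\]
with components non-decreasing in each variable, such that $P_k(g_1(z),\dots,g_k(z))\to z$ for all $z\in U$.

Take $\Gamma^k_{ij}$ from Definition \ref{D:SC} for the data $y,x_1,\dots,x_k,s$, and note that $\{\tau(y,\cdot)>s\}\cap I^-(x_i)\subset U$. Put
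\[
\Gamma^k_i(h):=(P_k)_*\sum_j\partial_j(h\circ P_k)\,\Gamma^k_{ij}\ge0.
\]
These measures satisfy \eqref{eq:sym} for $i,j\le k$, and \eqref{eq:div} for cylinder functions, with $\mu$ replaced by measures that converge narrowly to $\mu$. Testing with $\chi_\delta(u_i)e^h$ gives the uniform mass bound. We let $\Gamma_i(h)$ be the vague limits along a diagonal subsequence.

For a general test function, \eqref{eq:div} follows by setting all but finitely many coordinates to zero and passing to the limit. Finally, the difference of the two sides of \eqref{eq:div} is a positive functional of $\psi$, hence a Radon measure on $O_i$. This gives \eqref{eq:nu}.
\end{proof}

The next lemma links $\Gamma_i$ to test plans. Its proof adapts the usual mollification proof of the superposition principle \cite[\S8.2]{AGS}; compare also \cite{Smirnov,AT}.

\begin{lemma}[Superposition]\label{L:super}
For every $f\in\cK$ we have $\Gamma_i(f)\ge|\d f|\,\mu$ on $O_i$.
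\end{lemma}

\begin{proof}
Fix $0<T<\delta<1$ with $\mu(\{u_i=3\delta\})=0$. On $\{u_i>\delta\}$ put
\[
\mu':=e^{\kappa(\delta)g_i}\mu\le\mu,\qquad B_h:=e^{\kappa(\delta)g_i}\Gamma_i(h).
\]
Applying \eqref{eq:div} to $e^{\kappa(\delta)g_i}\psi$ gives $\sum_h\int\partial_h\psi\,\d B_h\le0$ for cylinder functions $\psi\ge0$ supported in $\{u_i>\delta\}$.

{\sc Step 1: smooth flows.} Project $(B_h)$ to the first $k$ coordinates, for large $k$. Convolve with a mollifier of radius $1/k$ and add a constant $\eps_k>0$ to each component. We obtain a smooth vector field $B^k$ on $\R^k$ with positive components. Let $\varrho_k$ be its $g_i$-component. Then $\operatorname{div}B^k\ge0$ on $\{u_i>2\delta\}$, and the $g_j$-component is at least $\varrho_k$ on $\{g_j<-1/k\}$.

The field $B^k/\varrho_k$ equals $(1,\dots,1)$ outside the $1/k$-neighbourhood of the cube. Let $\pi_k$ be the law of its trajectories on $(0,T)$, started from the mollification of $\mu'$ restricted to $\{u_i>3\delta\}$. Along them $u_i$ decreases at unit speed, so they stay in $\{u_i>2\delta\}$. By Liouville's formula, each time marginal has density at most $\varrho_k$. The trajectories stay in the cube enlarged by $2$ in each direction. We choose $\eps_k$ so that its product with the volume of this cube tends to $0$.

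{\sc Step 2: the limit.} Set the remaining coordinates to zero. By Helly's theorem, the coordinatewise non-decreasing maps from $(0,T)$ to the enlarged infinite cube form a compact metrizable space under convergence in measure. Let $\pi$ be a limit point of $(\pi_k)$, and use left-continuous representatives. Then $\pi$ has mass $\mu'(\{u_i>3\delta\})$. Its time marginals $\mu_t$ satisfy
\begin{equation}\label{eq:marg}
\int_I\mu_t\,\d t\le|I|\,\mu'|_{\{u_i\ge3\delta-T\}}\qquad\text{for all intervals }I\subset(0,T),
\end{equation}
and $\pi$-a.e.\ curve satisfies
\begin{equation}\label{eq:speed}
g_j(\gamma_{t'})\ge\min\{g_j(\gamma_t)+t'-t,\,0\}\qquad\text{for all $j$ and }t<t'.
\end{equation}

Let $\psi\ge0$ be a cylinder function, and let $\psi_-(p,p')$ be its minimum over the box with corners $p,p'$. For each coordinate $h$, monotonicity of the trajectories gives
\[
\iint_0^{T-\eta}\psi_-(\gamma_t,\gamma_{t+\eta})\frac{h(\gamma_{t+\eta})-h(\gamma_t)}{\eta}\,\d t\,\d\pi_k\le\iint_0^T\psi(\gamma_t)(h\circ\gamma)'\,\d t\,\d\pi_k\le T\int\psi\,\d B_h+o(1).
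\]
On the left we integrate a bounded continuous functional of $\gamma$. Let $k\to\infty$, then let $\eta\downarrow0$ using Fatou's lemma. Series of monotone functions can be differentiated termwise a.e., so summing over $h$ yields
\begin{equation}\label{eq:lsc}
\frac1T\iint_0^T\psi(\gamma_t)(f\circ\gamma)'(t)\,\d t\,\d\pi\le\int\psi\,e^{\kappa(\delta)g_i}\,\d\Gamma_i(f).
\end{equation}

{\sc Step 3: return to $\M$.} By \eqref{eq:marg}, $\pi$-a.e.\ curve lies in $U$ at almost all times. For two such times $t<t'$, apply \eqref{eq:speed} with $x_j\gg\gamma_{t'}$ and let $x_j\to\gamma_{t'}$. This gives $\tau(\gamma_t,\gamma_{t'})\ge t'-t$.

Taking left limits in $\M$ \cite[Prop.~2.28]{Oct}, we obtain a left-continuous causal curve $\tilde\gamma$ in $U$ of speed at least $1$. The $g_j$ are continuous and separate the points of $U$, so $\tilde\gamma_t$ is the unique point of $U$ with the same $g$-coordinates as $\gamma_t$. Thus $\tilde\gamma$ depends measurably on $\gamma$ and agrees with it a.e. By \eqref{eq:marg} and left continuity, all its time marginals are at most $\mm$. On each compact subinterval of $(0,T)$, its law is therefore a test plan up to normalization and reparametrization.

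By (F1), $(f\circ\gamma)'(t)\ge|\d f|(\gamma_t)$ a.e. So the left side of \eqref{eq:lsc} is at least the integral of $\psi|\d f|$ against $\frac1T\int_0^T\mu_t\,\d t$. By \eqref{eq:marg} and the value of the total mass, this measure tends to $\mu'|_{\{u_i>3\delta\}}$ in total variation as $T\downarrow0$. The claim follows on $\{u_i>3\delta\}$, and we let $\delta\downarrow0$.
\end{proof}

For $f\in\cK$, let $v_if$ be the density of the part of $\Gamma_i(f)$ that is absolutely continuous with respect to $\mu$. It is linear in $f$. By Lemma \ref{L:super},
\begin{equation}\label{eq:Lambda}
|\d f|(z)\le\Lambda(f)(z):=\inf_{i\,:\,z\ll x_i}v_if(z)<\infty\qquad\text{for a.e.\ }z\in U.
\end{equation}

\subsection{Distance to finite sets and to sublevel sets}

Call $s_1,\dots,s_k>0$ \emph{generic} if the hyperplanes $\{u_i-s_i=u_j-s_j\}$, $i\ne j$, are null for $\mu$ and for all $\Gamma_l(h)$. This excludes only countably many values of each $s_i-s_j$. For generic $s_i$ and non-empty $I\subset\{1,\dots,k\}$, put
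\[
u:=\max_{i\in I}(u_i-s_i),\qquad W(h):=\sum_{i\in I}1_{\{u=u_i-s_i\}}\,\Gamma_i(h)\quad\text{on }\{u>0\}.
\]
Let $\psi=\Psi(u,h_1,\dots,h_l)$ with $\Psi\in C^1$ and $h_1,\dots,h_l\in\cK$. Its partial derivatives exist off the hyperplanes, so $\Gamma_j(\psi)$ and $W(\psi):=\sum_h\partial_h\psi\,W(h)$ are defined. From \eqref{eq:sym} we get, on $\{u>0\}$,
\begin{equation}\label{eq:W}
W(u)=-\mu,\qquad W(g_j)=-\Gamma_j(u)\ \text{ on }O_j,\qquad W(f)\ge\Lambda(f)\,\mu\ \text{ for }f\in\cK.
\end{equation}
The middle identity is the form in which symmetry will be used.

\begin{lemma}[Comparison for finite sets]\label{L:vor}
Inequality \eqref{eq:nu} extends to such functions $\psi$. If $\Psi(b,h_1,\dots,h_l)$ is non-negative on $Z$ for all $b\in\R$, and vanishes for $b<\delta$ with some $\delta>0$, then
\[
\int\d W(\psi)\le\int\kappa(u)\,\psi\,\d\mu.
\]
\end{lemma}

\begin{proof}
Let $\max_\eta$ be the convolution of the maximum function on $\R^I$ with a mollifier of radius $\eta$, and let $p_i:=\partial_i\max_\eta$. Then
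\[
p_i\ge0,\qquad\sum_ip_i=1,\qquad\sum_j\partial_jp_i=0,\qquad\partial_jp_i=\partial_ip_j\le0\quad(j\ne i).
\]
Evaluate these functions at $(u_i-s_i)_{i\in I}$, and note that $p_i=0$ where $u_i-s_i<u-2\eta$. Let $\psi_\eta$ be obtained from $\psi$ by using $\max_\eta$ in place of $\max$. As $\eta\downarrow0$, we have $\psi_\eta\to\psi$ uniformly, and the derivatives converge boundedly off the hyperplanes. This proves the first claim.

For the second, apply \eqref{eq:div} to $p_i\psi_\eta$ and sum over $i$. For small $\eta$ this gives
\[
\sum_i\int p_i\,\d\Gamma_i(\psi_\eta)+\sum_{i\ne j}\int\psi_\eta\,(-\partial_jp_i)\,\d\big(\Gamma_i(g_j)-\mu\big)\le\int\kappa(u-2\eta)\,\psi_\eta\,\d\mu.
\]
The function $\psi_\eta\,\partial_jp_i$ is supported in $O_i\cap O_j$, so the second sum is non-negative by \eqref{eq:sym}. Drop it and let $\eta\downarrow0$.
\end{proof}

\begin{lemma}[Distance to sublevel sets]\label{L:slope}
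For $f\in\cK$, $z\in U$ and $r>0$, put
\[
\sigma_r(z):=\sup\{u_i(z):f(x_i)<f(z)+r\}.
\]
Then $\limsup_{r\downarrow0}r/\sigma_r\le|\d f|$ a.e.\ on $U$.
\end{lemma}

\begin{proof}
Let $S$ be this limit superior on $U$, and $0$ elsewhere. It is Borel, since $\sigma_r$ is Borel and monotone in $r$. Let $\gamma$ be a causal curve. Consider a time $t$ at which $\gamma_t\in U$, $\gamma$ is continuous with positive speed, and $f\circ\gamma$ is differentiable.

Let $p>(f\circ\gamma)'(t)$. For small $\eta>0$ we have $\gamma_{t+\eta}\in U$ and $f(\gamma_{t+\eta})<f(\gamma_t)+p\eta$. By upper semicontinuity, some $x_i\gg\gamma_{t+\eta}$ satisfies the same inequality. Hence $\sigma_{p\eta}(\gamma_t)\ge\tau(\gamma_t,\gamma_{t+\eta})$, and so $S(\gamma_t)|\dot\gamma_t|\le p$. Now apply (F1).
\end{proof}

\subsection{A reverse Cauchy--Schwarz inequality}

\begin{proposition}[Reverse Cauchy--Schwarz inequality]\label{P:key}
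Let $f\in\cK$ be full, and let $t\in\R$ be such that $f+tg_j\in\cK$. Then
\begin{equation}\label{eq:key}
|\d f|\;\Lambda(f+tg_j)\le|\d f|^2+t\,v_jf\qquad\mu\text{-a.e.\ on }O_j.
\end{equation}
\end{proposition}

\begin{proof}
Write $H:=|\d f|$, and let $\alpha>0$ be the coefficient of $g_j$ in $f$. On $U\cap O_j$ the function $g_j$ agrees with $-\ell(\cdot,x_j)$, so $|\d g_j|\ge1$ there. Hence $\alpha\le H<\infty$ a.e.\ on $O_j$.

{\sc Step 0: notation.} Let $r>0$, $k\in\N$, and let $s_1,\dots,s_k$ be generic. For each level $c\in\R$, let $u$ and $W$ be associated with the index set $\{i\le k:f(x_i)<c\}$. If this set is empty, put $u:=0$ and $W:=0$. Both are piecewise constant in $c$. Define functions on $Z$ by
\[
a:=\frac{c-f}{r},\qquad b:=\frac{u}{r}.
\]
For fixed $z\in U$ we may use $a$ in place of $c$ as the parameter. For $a>0$, the positive part of $b=b(z,a)$ tends to $\sigma_{ar}(z)/r$ as $k\to\infty$ and $\max_is_i\to0$. Let $r\downarrow0$ along a sequence. By Lemma \ref{L:slope}, we can choose $k$ and $s_i$ depending on $r$ so that
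\begin{equation}\label{eq:lower}
(a/H-b)_+\to0\qquad\text{in $\mu\otimes\mathcal L^1$-measure on }O_j\times(0,3).
\end{equation}
At points of $U$ we also have
\begin{equation}\label{eq:elem}
b>0\ \Longrightarrow\ a>0,\qquad\qquad a<3\ \text{ and }\ u_j>3r/\alpha\ \Longrightarrow\ b\le3/\alpha.
\end{equation}
Indeed, let $z\ll x_i$ and $f(x_i)<c$. Then $0\le\alpha(u_j(z)-u_j(x_i))\le f(x_i)-f(z)<ar$, which gives the first implication. Under the hypotheses of the second it gives $u_j(x_i)>0$, whence $u_i(z)\le u_j(z)-u_j(x_i)<3r/\alpha$.

Fix a cylinder function $\varphi\ge0$ supported in $O_j$. For a function $X$ on $\R^2$ and a measure $\nu$, which may depend on $c$, write
\[
\langle X,\nu\rangle:=\frac1r\int_\R\int_Z\varphi\,X(a,b)\,\d\nu\,\d c.
\]
If $\nu$ does not depend on $c$, this equals $\int\varphi\int X(a,b)\,\d a\,\d\nu$. The constants in $O(r)$ may depend on $\varphi$ and $X$.

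{\sc Step 1: the comparison inequality in the variables $a,b$.} Let $X\in C^1(\R^2)$ be bounded and non-negative, and let it vanish unless $1/R\le b\le R$ and $a\le R$. We claim that
\begin{equation}\label{eq:master}
\langle-\partial_aX,W(f)\rangle\le\langle\partial_bX+NX/b,\mu\rangle+O(r).
\end{equation}
We have $W(a)=-W(f)/r$ and $W(b)=-\mu/r$. For small $r$, Lemma \ref{L:vor} applied to $\varphi X(a,b)$ therefore gives
\begin{equation}\label{eq:level}
-\int\varphi\,\partial_aX\,\d W(f)\le\int\varphi\,(\partial_bX+NX/b)\,\d\mu+r\int X\,\d|W(\varphi)|.
\end{equation}
Since $f$ is full and $\varphi$ is a cylinder function, $|W(\varphi)|\le C_\varphi W(f)$.

Inequality \eqref{eq:level} also holds with $1$ in place of $\varphi$ and $\chi(b)(R+1-a)_+^2$ in place of $X$, where $0\le\chi\in C_c^1((0,\infty))$ equals $1$ on $[1/R,R]$. Together with \eqref{eq:elem}, this shows that
\[
W(f)\big(\{1/R\le b\le R,\ a\le R\}\big)\le C_R\,\mu(\{0<a<R+1\}).
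\]
The integral of the right side over $c$ is $C_R(R+1)\mu(Z)\,r$. Dividing \eqref{eq:level} by $r$ and integrating in $c$ now proves \eqref{eq:master}.

{\sc Step 2: $b\to a/H$ in measure on $O_j\times(0,3)$.} Fix $\lambda,\eps>0$. Let $e$ be smooth and non-decreasing, with $e$ and $e'$ bounded, $e=0$ on $(-\infty,\eps]$ and $e>0$ on $(\eps,\infty)$. Choose $0\le\chi\in C_c^1((0,\infty))$ such that $(b^N\chi)'$ is non-positive on $[\eps/\lambda,\infty)$ and negative on $[\eps/\lambda,3/\alpha]$.

Apply \eqref{eq:master} to $X=e(\lambda b-a)\chi(b)$ and use $W(f)\ge H\mu$. We get
\[
\langle-e\,(\chi'+N\chi/b),\mu\rangle\le\langle e'\chi,(\lambda-H)_+\,\mu\rangle+O(r).
\]
By \eqref{eq:elem}, the integrand on the left vanishes on $U$ unless $b>\eps/\lambda$, so it is non-negative there. Let $\beta_r(z)$ be the Lebesgue measure of $\{a\in(0,3):\lambda b-a\ge2\eps\}$. Using both parts of \eqref{eq:elem}, we obtain
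\[
\limsup_{r\downarrow0}\int\varphi\,\beta_r\,\d\mu\le C\int\varphi\,(\lambda-H)_+\,\d\mu,
\]
with $C$ independent of $\varphi$. So every weak$^*$ limit of the bounded functions $\beta_r\ge0$ vanishes on $O_j\cap\{H\ge\lambda\}$, and $\beta_r\to0$ in measure there. Since $\lambda$ and $\eps$ are arbitrary, $(b-a/H)_+\to0$ in measure. With \eqref{eq:lower}, this proves the claim.

{\sc Step 3: use of the symmetry.} Fix a smooth non-decreasing $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. For $0<\eps<1/10$, let $\zeta$ be smooth with $0\le\zeta'\le1$, $\zeta(w)=w$ for $|w|\le\eps$, and $\zeta'(w)=0$ for $|w|\ge2\eps$. Put
\[
\Theta(a,b):=\theta\big(a+\zeta(b-a)\big)-\theta(a),\qquad\omega:=\partial_b\Theta\ge0.
\]
Then $\Theta$ vanishes unless $\frac45\le a\le\frac{11}5$, and $\omega$ vanishes unless in addition $|a-b|\le2\eps$. From now on, $C$ depends only on $\theta$ and $N$. We have $|\Theta|+|\partial_a\Theta|\le C$.

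By \eqref{eq:W}, on $O_j$,
\[
r\,\Gamma_j\big(\Theta(a,b)\big)=-\partial_a\Theta\;\Gamma_j(f)-\omega\,W(g_j).
\]
By \eqref{eq:nu} applied to $\varphi\Theta$,
\[
\Big|\int\varphi\,\d\Gamma_j\big(\Theta(a,b)\big)\Big|\le C\,\big(\varphi\,\nu_j+|\Gamma_j(\varphi)|\big)(\{0<a<3\}).
\]
The finite measure on the right does not depend on $c$ or $r$. So the integral of the right side over $c$ is $O(r)$, and
\begin{equation}\label{eq:flux}
\langle\omega,W(g_j)\rangle=\langle-\partial_a\Theta,\Gamma_j(f)\rangle+O(r).
\end{equation}

{\sc Step 4: conclusion.} Apply \eqref{eq:master} to $X(a,b):=\int_a^\infty\omega(a',b)\,\d a'$. The integrand lives on an interval of length $4\eps$, and
\[
(\partial_a+\partial_b)\,\omega=\theta''\big(a+\zeta(b-a)\big)\,\zeta'(b-a)
\]
is bounded by $C$. Hence $0\le X\le C\eps$ and $|\partial_bX-\omega|\le C\eps$. On $U$ these functions vanish unless $0<a<3$ and $\frac12<b<3$. Therefore
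\[
\langle\omega,W(f)\rangle\le\langle\omega,\mu\rangle+C\eps\int\varphi\,\d\mu+O(r).
\]
Add $t$ times \eqref{eq:flux}, use $W(f+tg_j)\ge\Lambda(f+tg_j)\mu$, and let $r\downarrow0$. By Step 2 and dominated convergence,
\[
\int\varphi\,A\,\Lambda(f+tg_j)\,\d\mu\le\int\varphi\,\big(A+tB\,v_jf+C\eps\big)\,\d\mu+C|t|\int\varphi\,\d\Gamma_j(f)^\perp.
\]
Here $\Gamma_j(f)^\perp$ is the singular part, and
\[
A:=\int_0^3\omega(a,a/H)\,\d a,\qquad B:=-\int_0^3(\partial_a\Theta)(a,a/H)\,\d a.
\]
As $\varphi$ is arbitrary, this is an inequality between measures on $O_j$, so it holds for their densities with respect to $\mu$.

Where $|1/H-1|\le\eps/3$, the integrands defining $A$ and $B$ are $\theta'(a/H)$ and $-\theta'(a)$. There $A=H$ and $B=1$, and thus
\[
H\,\Lambda(f+tg_j)\le H^2+t\,v_jf+C\eps.
\]
Apply this to $f/\lambda$ and $t/\lambda$ for rational $\lambda>0$. We obtain the same inequality with error $C\eps\lambda^2$ on $\{|\lambda/H-1|\le\eps/3\}$. These sets cover almost all of $O_j$, and $\lambda\le2H$ on each. Letting $\eps\downarrow0$ proves \eqref{eq:key}.
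\end{proof}

\subsection{The Lorentzian inner product}

\begin{proof}[Proof of Theorem \ref{T:main}(ii)]
Taking $t=0$ in \eqref{eq:key} and recalling \eqref{eq:Lambda}, we find that $|\d f|=\Lambda(f)\in(0,\infty)$ a.e.\ on $U$ for every full $f$.

Fix a full $f_0$. Let $\mathcal S$ be the countable set of sums of a positive rational multiple of $f_0$ and a finite non-negative rational combination of coordinates. Fix a point $z\in U$ at which the following hold for all $f\in\mathcal S$ and all admissible rational $t$: the identity just obtained, \eqref{eq:key}, the linearity of $v_i$, and \eqref{eq:sym} for the densities. Almost every $z$ qualifies. We evaluate everything at $z$ and extend $v_i$ and $\Lambda$ to real coefficients by linearity of $v_i$. Put
\[
J:=\{j:z\ll x_j\},\qquad G_{ij}:=v_ig_j=v_jg_i\quad(i,j\in J),
\]
so that $G_{ii}=1$.

{\sc Step 1: quadraticity along distance functions.} Let $f\in\mathcal S$ and $j\in J$. The function $p(t):=\Lambda(f+tg_j)$ is an infimum of non-decreasing affine functions, so it is concave and continuous on $[0,\infty)$. Applying \eqref{eq:key} to $f+tg_j$ gives
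\[
p(t)\big(p(t')-p(t)\big)\le(t'-t)(v_jf+t)
\]
for rational $t,t'\ge0$, and hence for all $t,t'\ge0$. Since $t'-t$ takes both signs, $pp'=v_jf+t$ wherever $p$ is differentiable. Thus $p(t)^2=p(0)^2+2t\,v_jf+t^2$. Iterating,
\begin{equation}\label{eq:quad}
\Lambda\Big(f+\sum t_jg_j\Big)^2=\Lambda(f)^2+2\sum t_j\,v_jf+\sum t_it_jG_{ij}
\end{equation}
for finite sums over $J$ with rational $t_j>0$. By continuity this holds for real $t_j>0$.

{\sc Step 2: the signature.} Let $E$ be the vector space with basis $(e_j)_{j\in J}$, equipped with the symmetric form $G$. For a given $f\in\mathcal S$, extend $G$ to $\R e_f\oplus E$ by
\[
G(e_f,e_f):=\Lambda(f)^2,\qquad G(e_f,e_j):=v_jf.
\]
By \eqref{eq:quad}, $w\mapsto G(w,w)^{1/2}$ is positive and concave on the open positive orthant of each finite coordinate subspace containing $e_f$. Differentiating twice at a point of this orthant shows that $G$ is negative semidefinite on a hyperplane of the subspace. So $G$ is positive definite on no plane.

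Consequently, if $G(w_0,w_0)=1$, then $G$ is negative semidefinite on $w_0^\perp$. The formula
\[
\|w\|_{w_0}^2:=2G(w,w_0)^2-G(w,w)
\]
therefore defines a Hilbert seminorm with $|G(w,w')|\le\|w\|_{w_0}\|w'\|_{w_0}$. This bound shows that any two such seminorms are equivalent.

Let $\mathcal H$ be the Hausdorff completion of $E$ for $\|\cdot\|_{e_{j_0}}$, with $j_0\in J$ fixed. It does not depend on $f$. The form $G$ extends to a non-degenerate form on $\mathcal H$ of signature $(+,-,-,\dots)$.

{\sc Step 3: gradients.} Choose $i_n\in J$ with $v_{i_n}f\to\Lambda(f)$, and let $w_0:=e_f/\Lambda(f)$. Then $G(e_{i_n},w_0)\to1$ and $G(e_{i_n},e_{i_n})=1$, so $\|e_{i_n}-w_0\|_{w_0}\to0$. Hence $\Lambda(f)e_{i_n}$ converges in $\mathcal H$ to a vector $\nabla f$ with
\[
G(\nabla f,e_j)=v_jf\quad(j\in J),\qquad G(\nabla f,\nabla f)=|\d f|^2.
\]
The first relation determines $\nabla f$, so $f\mapsto\nabla f$ is additive on $\mathcal S$. The second then gives \eqref{eq:par} at $z$ for any two elements of $\mathcal S$.

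Apply this to $f_1+f_0/n$ and $f_2+f_0/n$. By (F2), $|\d(f+\eps f_0)|$ decreases to $|\d f|$ a.e.\ as $\eps\downarrow0$ along a sequence. Letting $n\to\infty$ proves \eqref{eq:par} for $f_1,f_2$ a.e.\ on $U$.
\end{proof}

\section{Effects of the timelike measure contraction property}\label{s:ricci}

We recall some notation from \cite[\S4]{Oct}. One writes $h\in\mathrm{Pert}(f)$ if $f+\eps h$ is causal for some $\eps>0$. For such $h$,
\[
\d^+h(\nabla f):=\lim_{\eps\downarrow0}\frac{|\d(f+\eps h)|^2-|\d f|^2}{2\eps}\qquad\text{on }\{0<|\d f|<\infty\}.
\]
This expression is local in both arguments. In $h$ it is positively homogeneous and superadditive, and it obeys the chain rule for non-decreasing Lipschitz functions \cite[Props.~4.11, 4.12]{Oct}. On an infinitesimally Minkowskian spacetime it has two further properties \cite[Thm.~4.16]{Oct}. It is odd, and hence linear, on the functions $h$ with $\pm h\in\mathrm{Pert}(f)$. It is also symmetric in causal $f,h$ wherever $|\d f|,|\d h|>0$ and $|\d(f+h)|<\infty$.

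The condition $\TMCP^h_+(K,N)$ of \cite[Def.~5.1]{Oct} enters only through the next result. A spacetime is \emph{timelike non-branching at $0$} if any two affinely parametrized, possibly discontinuous, timelike geodesics that agree on $(0,1)$ also agree at $0$.

\begin{theorem}[{\cite[Prop.~2.55, Cors.~5.23, 5.25]{Oct}}]\label{T:oct}
Let a spacetime satisfy $\TMCP^h_+(K,N)$ and be timelike non-branching at $0$. Let $g:=-\ell(\cdot,x)$ for some $x\in\M$. Then $|\d g|=1$ a.e.\ on $I^-(x)$, and
\[
\int_{I^-(x)}\d^+\Phi(\nabla g)\,\d\mm\le\int\kappa(\tau(\cdot,x))\,\Phi\,\d\mm
\]
for every bounded $0\le\Phi\in\mathrm{Pert}(g)$ supported in an emerald inside $I^-(x)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main}(iii)]
{\sc Step 1: non-branching at $0$.} Let $\gamma$ be a timelike geodesic. The limit $z':=\lim_{t\downarrow0}\gamma_t$ exists by global hyperbolicity. We have $\gamma_0\le z'$ and $\tau(\gamma_0,\gamma_{1/2})=\tau(z',\gamma_{1/2})>0$. Definition \ref{D:comp} then gives $\tau(\gamma_0,\cdot)=\tau(z',\cdot)$, so $\gamma_0=z'$. Thus Theorem \ref{T:oct} applies.

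{\sc Step 2: the measures.} Fix data $y,x_1,\dots,x_k,s$, and put $F:=\{\tau(y,\cdot)>s\}$ and $g_j:=-\tau(\cdot,x_j)$. By (F1), if a real-valued causal function has infinite maximal weak subslope on a set, then so does every other one. Since $|\d g_i|=1$ on $I^-(x_i)$, all real-valued causal functions have finite maximal weak subslope a.e.\ there.

Put $G_{ij}:=\d^+g_j(\nabla g_i)$ on $I^-(x_i)$. Then $G_{ii}=1$, and $G_{ij}=0$ a.e.\ where $g_j=0$. On $I^-(x_i)\cap I^-(x_j)$, symmetry and superadditivity give $G_{ij}=G_{ji}\ge1$. Let $\Gamma_{ij}$ be the push-forward of $G_{ij}\,\mm|_{F\cap I^-(x_i)}$ under $(g_1,\dots,g_k)$. Then \eqref{eq:SC1} holds.

{\sc Step 3: the chain rule.} Fix $i$ and $\delta>0$. Put $g:=-\ell(\cdot,x_i)$ and $E:=J^+(y)\cap\{g\le-\delta\}$. The set $E$ is compact and causally convex, so it is an emerald. Let $\tilde g$ be the causal function equal to $g$ on $E$, to $+\infty$ on $J^+(y)\setminus E$, and to $-\infty$ off $J^+(y)$.

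Let $\mathcal A$ be the algebra of real Borel functions $h$, bounded on $E$, for which there is $C$ with
\[
|h(z')-h(z)|\le C\,(g(z')-g(z))\qquad\text{for all $z\le z'$ in }E.
\]
For such $h$ the functions $C\tilde g\pm h$ are causal. So $h\mapsto\d^+h(\nabla\tilde g)$ is linear on $\mathcal A$, and by (F2) it is bounded by $C$ in absolute value a.e.\ on $E$. By linearity, the one-variable chain rule holds for all $C^1$ functions. Polarization gives the Leibniz rule, and hence the chain rule for polynomials in several elements of $\mathcal A$. The bound by $C$ extends it to all $C^1$ functions of finitely many elements of $\mathcal A$.

{\sc Step 4: the inequality.} By Definition \ref{D:comp}, the functions $g_j^\delta:=\min\{g_j+\delta,0\}$ belong to $\mathcal A$. Write $\mathbf g^\delta:=(g_1^\delta,\dots,g_k^\delta)$. Let $\varphi$ be as in \eqref{eq:SC2}, and take $\delta$ so small that $\varphi$ vanishes on $\{\xi_i>-\delta\}$. The function $\Phi:=1_F\,\varphi(\mathbf g^\delta)$ is bounded and non-negative, and it vanishes outside $E\cap\{g\le-2\delta\}$.

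We claim that $\Phi\in\mathrm{Pert}(g)$. Let $z\le z'$ with $\Phi(z)>0$, so that $z,z'\in F$. If $z'\in E$, then $\Phi(z)-\Phi(z')\le C(g(z')-g(z))$ because $\varphi(\mathbf g^\delta)\in\mathcal A$. If $z'\notin E$, the same bound holds because $g(z')-g(z)\ge\delta$. This proves the claim.

Theorem \ref{T:oct}, locality and Step 3 now give
\[
\sum_j\int_{F\cap\{g_j<-\delta\}}\partial_j\varphi(\mathbf g^\delta)\,G_{ij}\,\d\mm\le\int_F\kappa(-g_i)\,\varphi(\mathbf g^\delta)\,\d\mm.
\]
First take $\varphi$ as in the proof of \eqref{eq:mass} and let $\delta\downarrow0$. Fatou's lemma shows that $\Gamma_{ij}$ is Radon on $O_i$. For general $\varphi$, dominated convergence then yields \eqref{eq:SC2}.
\end{proof}

\begin{remark}[Checking comparability]\label{R:comp}
Suppose that causally related points are joined by continuous causal curves. Suppose also that there is one time function relative to which each $\tau(\cdot,x)$ decreases along these curves at a rate bounded above and away from zero, on compact subsets of $I^-(x)$. Then Definition \ref{D:comp} holds.

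This is the case for a product $\R\times X$ over a proper geodesic space. For $x=(T,p)$, the rate of decrease of $\tau(\cdot,x)^2/2$ with respect to $t$ lies between $T-t-\mathsf d(\cdot,p)$ and $T-t+\mathsf d(\cdot,p)$. It is also the case on globally hyperbolic manifolds, where $\tau(\cdot,x)$ is locally Lipschitz on $I^-(x)$ with unit timelike gradient a.e.\ \cite[\S3]{McCann}.\hfill$\blacksquare$
\end{remark}

\section{Hyperbolic norms as limits of infinitesimally Minkowskian spacetimes}\label{s:examples}

A \emph{hyperbolic norm} \cite[App.~A.3]{Oct} is a positively homogeneous, superadditive function $\n\colon\R^d\to\{-\infty\}\cup[0,\infty)$ whose cone $\{\n\ge0\}$ contains no line. It induces the time separation $\ell(v,v'):=\n(v'-v)$. We call $\n$ \emph{continuous} if its cone is closed and $\n_+$ is continuous and not identically zero.

We take $\TCD^e_q(0,N)$ in the following integrated form; cf.\ \cite{CM,Braun}. Call a causal coupling \emph{optimal} if it maximizes $\int\tau^q$ among causal couplings, and \emph{timelike} if it is concentrated on $\ll$. Let $\mu_0,\mu_1$ be compactly supported probability measures of finite Boltzmann entropy $\Ent$ that have a timelike optimal coupling. The condition asks for a timelike optimal coupling and an interpolation $(\mu_t)$ of it along geodesics such that
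\begin{equation}\label{eq:TCD}
e^{-\Ent(\mu_t)/N}\ge(1-t)\,e^{-\Ent(\mu_0)/N}+t\,e^{-\Ent(\mu_1)/N},\qquad0\le t\le1.
\end{equation}
For $N=\infty$ this reads $\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\,\Ent(\mu_1)$.

\begin{proof}[Proof of Theorem \ref{T:unstable}]
{\sc Step 1: construction.} For large $k$ put
\[
\n_k(v):=\sup_{v'}\big(\n(v')-k|v-v'|\big).
\]
These functions are finite, Lipschitz, concave and positively homogeneous, and they decrease to $\n$. By Dini's theorem, $(\n_k)_+\to\n_+$ locally uniformly. For $v\ne0$ we have $\n(v)+\n(-v)=-\infty$. By compactness of the unit sphere, there is therefore $k_0$ with
\begin{equation}\label{eq:pointed}
\n_k(v)+\n_k(-v)\le-|v|\qquad\text{for all }v\in\R^d,\ k\ge k_0.
\end{equation}
In the two cases of the theorem we define
\begin{align*}
\text{(a)}\quad&\M_k:=\R^d\times[0,1/k],&L_k(v,a)&:=\n_k(v)+a,\\
\text{(b)}\quad&\M_k:=\R^d\times\prod_{l\ge1}[0,2^{-l}/k],&L_k(v,a)&:=\n_k(v)+\sum_la_l-\frac1k\Big(|v|^2+\sum_l\frac{a_l^2}{l^2}\Big)^{1/2}.
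\end{align*}
In (b), the second factor is a compact convex subset of the Banach space of summable sequences. Put $\ell_k(z,z'):=L_k(z'-z)$ if this is non-negative, and $-\infty$ otherwise. Let $\mm_k$ be the product of $\mathcal L^d$ and the uniform probability measures on the intervals.

The function $L_k$ is Lipschitz, concave and positively homogeneous. This gives the reverse triangle inequality, the continuity of $\tau_k$, and the fact that causal segments are geodesics. By \eqref{eq:pointed}, the causal relation is antisymmetric.

If $(v_0,a_0)\le(v,a)\le(v_1,a_1)$, then $\n_{k_0}(v-v_0)+\n_{k_0}(v_1-v)\ge-2$. By \eqref{eq:pointed}, $|v|\le2+k_0(|v_0|+|v_1|)$. So emeralds are compact, with bounds uniform in $k$. If $\n(v)>0$, then $(v,0)$ is a timelike direction at every point for large $k$. Thus $\M_k$ is a spacetime.

Finally, $\tau_k((v,a),(v',a'))-\n_+(v'-v)\to0$ locally uniformly, and $\mm_k$ projects to $\mathcal L^d$. So $\M_k$ converges to $(\R^d,\n,\mathcal L^d)$ in the sense of Remark \ref{R:conv}.

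In case (b), equality in $L_k(w+w')\ge L_k(w)+L_k(w')$ forces equality in the triangle inequality for a Hilbert norm. Then $w$ and $w'$ lie on one ray. So the maximizers between chronologically related points are exactly the straight segments. They are unique, do not branch, and contain no null pieces.

{\sc Step 2: infinitesimal Minkowskianity.} Let $f$ be as in Lemma \ref{L:red}. Let $e$ be the coordinate vector of $a$ in case (a), or of $a_l$ in case (b). Then $L_k(\pm e)=\pm1-\eta$, with $\eta=0$ or $\eta=1/(kl)$ respectively. Let $\partial_ef$ be the lower right Dini derivative of $f$ in the direction $e$, set to $0$ on the null set where that coordinate is maximal. As $f$ is monotone in the direction $e$, this is a true derivative a.e., and so it is additive in $f$. We claim that
\begin{equation}\label{eq:squeeze}
\frac{\partial_ef}{1+\eta}\le|\d f|\le\frac{\partial_ef}{1-\eta}\qquad\mm_k\text{-a.e.}
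\end{equation}
The upper bound is (F1) for the test plans given by translation along $e$.

For the lower bound, let $z\le z'$ and $\lambda:=\tau_k(z,z')/(1+\eta)$. Then
\[
L_k(z'-z-\lambda e)\ge L_k(z'-z)+\lambda L_k(-e)=0.
\]
So $f(z')\ge f(z+\lambda e)$ whenever $z+\lambda e\in\M_k$. Taking $z=\gamma_t$ and $z'=\gamma_{t+h}$, we find that every causal curve satisfies $(f\circ\gamma)'(t)\ge\partial_ef(\gamma_t)|\dot\gamma_t|/(1+\eta)$ a.e. By (F1), this proves \eqref{eq:squeeze}.

Hence $|\d f|=\partial_af$ in case (a), and $|\d f|=\lim_l\partial_{a_l}f$ in case (b). In both cases $|\d f|$ is additive in $f$, which implies \eqref{eq:par}.

{\sc Step 3: curvature.} In case (a), affine contraction towards a point has Jacobian $(1-t)^{d+1}$. This gives $\TMCP^h_\pm(0,d+1)$ with equality.

For $\TCD^e_q$, fix $\mu_0$ and $\mu_1$. Call a coupling \emph{good} if its affine interpolation satisfies \eqref{eq:TCD}, with $N=d+1$ in case (a) and $N=\infty$ in case (b). Good couplings form a narrowly compact set, by lower semicontinuity of the entropy. We claim that for each coupling $\pi$, and each upper semicontinuous concave $c$ with values in $[-\infty,\infty)$ and at most linear growth from above, there is a good coupling $\pi'$ with
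\begin{equation}\label{eq:good}
\int c(z'-z)\,\d\pi'\ge\int c(z'-z)\,\d\pi.
\end{equation}
In finite dimensions and for smooth uniformly concave $c$, this is classical. The optimal map has a diagonalizable differential with non-negative eigenvalues \cite[Thm.~6.2.7]{AGS}, so along the interpolation the Jacobian raised to the power $1/\dim$ is concave. This is the argument of Cordero-Erausquin, Sturm and Villani for normed spaces \cite[concluding chapter]{Villani}, used for hyperbolic norms in \cite[App.~A.3]{Oct}. Locally uniform approximation extends the claim to Lipschitz $c$.

For Lipschitz $c$ in case (b), project $\pi$ to finitely many coordinates; this does not increase the entropies of its marginals. Apply the finite-dimensional claim, and take the product with the diagonal coupling of the uniform measure on the remaining coordinates. As the number of coordinates grows, any limit point of these couplings is good and satisfies \eqref{eq:good}. In both cases a general $c$ is a decreasing limit of Lipschitz concave functions, and the claim follows by compactness.

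Now let $\pi$ be timelike and optimal. Choose $\rho_j\downarrow0$ with $\sum_j\pi(\{\tau_k<\rho_j\})<\infty$, and put $\beta(r):=-\sum_j(1-r/\rho_j)_+$. Then $\beta\le0$ is concave and non-decreasing, $\beta(0)=-\infty$, and $\beta(\tau_k)\in L^1(\pi)$.

Apply \eqref{eq:good} to $c=L_k^q+\eps\beta(L_k)$, extended by $-\infty$ where $L_k\le0$. We obtain good timelike couplings $\pi_\eps$. The optimality of $\pi$ and the sign of $\beta$ give
\[
\int\beta(\tau_k)\,\d\pi_\eps\ge\int\beta(\tau_k)\,\d\pi,\qquad\int\tau_k^q\,\d\pi_\eps\ge\int\tau_k^q\,\d\pi+\eps\int\beta(\tau_k)\,\d\pi.
\]
So any limit point as $\eps\downarrow0$ is good, timelike and optimal. This proves the curvature-dimension conditions.

{\sc Step 4: a limit that violates the parallelogram law.} Let $\n(v):=v_1^\alpha v_2^{1-\alpha}$ on the closed positive quadrant of $\R^2$, where $0<\alpha<1$ and $\alpha\ne\frac12$. Let $f(v)=\xi\cdot v$ with $\xi_1,\xi_2\ge0$. By (F1), using translations as test plans for the upper bound,
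\[
|\d f|=\inf_{\n(v)=1}\xi\cdot v=\Big(\frac{\xi_1}{\alpha}\Big)^{\alpha}\Big(\frac{\xi_2}{1-\alpha}\Big)^{1-\alpha}.
\]
For the two coordinate functions, \eqref{eq:par} would therefore read $2=4^\alpha$, which is false.
\end{proof}

\end{document}
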